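\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cX}{\mathcal X}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Noise Induced Order without assuming stochastic stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nisoli conjectured that an interval map shows Noise Induced Order whenever it has a unique absolutely continuous invariant probability, its Lyapunov exponent is positive, and $\ln|T'|$ has negative Lebesgue average. We prove this for S-unimodal maps of any critical order under noise of mean zero, with no condition on the critical orbit and no hypothesis on the random system. We also show that the conjecture is false in general: there is a topologically exact counterexample whose exponent is negative at every positive noise amplitude.

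\smallskip
\noindent Key words: Noise-induced order, Random dynamical systems, Unimodal maps, Lyapunov exponents
\end{abstract}

\maketitle

\section{Introduction}

Noise can turn a chaotic interval map into a system with negative Lyapunov exponent. This effect, called Noise Induced Order, was found numerically by Matsumoto and Tsuda \cite{MT} and established, with computer assistance, by Galatolo, Monge and Nisoli \cite{GMN}. We ask which properties of the deterministic map force it to occur.

Let $I=[-1,1]$ and $T:I\to I$. Following \cite{Ni}, a \textbf{mother noise kernel} is a probability density $\rho$ of bounded variation that vanishes outside $[-1,1]$ and is bounded away from zero on $[-1,1]$. The random system of \textbf{amplitude} $\xi$ is
\[
X_{k+1}=\pi\big(T(X_k)+\omega_{k+1}\big),
\]
where the $\omega_k$ are independent with density $\rho_\xi(t)=\rho(t/\xi)/\xi$. The boundary condition $\pi:\mathbb R\to I$ is either reduction modulo $2$ or reflection at $\pm1$. All our results hold for both choices.

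As $\xi\to\infty$ the stationary density becomes uniform \cite{Ni}. If $\int_I\ln|T'|\,dx<0$, the exponent is therefore negative for large noise, and the difficulty is to find an amplitude where it is positive. The main theorem of \cite{Ni} gets one by assuming two properties of the random system: the exponent is continuous near $\xi=0$ (hypothesis R1), and the system mixes exponentially at some small amplitude (hypothesis R2). Nisoli checks them for uniform noise in the family
\[
T_{\alpha,\beta}(x)=1-2\beta|x|^\alpha
\]
by adapting the work of Baladi and Viana \cite{BV}. He obtains Noise Induced Order for $\alpha>\tilde\alpha\approx2.678$ and $\beta$ close to $1$.

The known small noise results for unimodal maps with an absolutely continuous invariant probability (a.c.i.p.) require growth of the derivative along the critical orbit \cite{BY,BV,Sh}. The most general that we know is due to Shen \cite{Sh}, who proves stochastic stability and expansion of random orbits when $\sum_n|(T^n)'(T(0))|^{-1}<\infty$. A map can have an a.c.i.p.\ without satisfying this condition, as do the Fibonacci maps of order slightly larger than $2$ \cite{KN}. In other directions, positive exponents are proved for predominantly expanding circle maps in \cite{LS,BlY}, and Ji \cite{Ji} proves stochastic stability for certain maps with no a.c.i.p. The criterion of \cite{Ni} is extended to skew products in \cite{BN}, still assuming continuity at zero noise. Computer assisted results for $T_{\alpha,\beta}$ with Gaussian noise are in \cite{GLMN}.

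\subsection{Statement of the results}

When the stationary measure $\mu_\xi$ is unique we put
\[
\lambda(\xi)=\int\ln|T'|\,d\mu_\xi .
\]

\begin{definition}[\cite{GMN,Ni}]
The system exhibits \textbf{Noise Induced Order} if there are $0<\xi_1<\xi_2$ such that the stationary measure is unique and $\lambda$ is continuous for $\xi\ge\xi_1$, with $\lambda(\xi_1)>0>\lambda(\xi_2)$.
\end{definition}

Nisoli proposed that the hypotheses on the random system can be dropped.

\begin{conjecture}[\cite{Ni}]\label{conj}
Suppose that $T$ is piecewise $C^1$ and nonsingular, has a unique a.c.i.p., and has positive exponent for this measure. If $-\infty<\int_I\ln|T'|\,dx<0$, then additive noise with density of bounded variation induces order.
\end{conjecture}

\begin{definition}
We call $T$ \textbf{S-unimodal} if it extends to a map $T:\tilde I\to I$, where $\tilde I\supset I$ is a bounded open interval, such that:
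\begin{enumerate}
\item away from $0$, $T$ is $C^3$, $T'\ne0$ and the Schwarzian derivative is negative;
\item near $0$, $T(x)=T(0)-|\phi(x)|^\alpha$, where $\alpha>1$ and $\phi$ is a $C^3$ diffeomorphism with $\phi(0)=0$;
\item all periodic orbits are hyperbolic repelling.
\end{enumerate}
We also count the maps $T_{\alpha,1}$, $\alpha>1$, as S-unimodal, and for them we put $\tilde I=(-1,1)$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $T$ be S-unimodal, with a unique a.c.i.p.\ $\mu_0$ and $\int\ln|T'|\,d\mu_0>0$. Let $\rho$ be a mother noise kernel of mean zero. Then:
\begin{enumerate}
\item for every $\xi>0$ the stationary measure is unique, $\lambda$ is continuous on $(0,\infty)$, and $\lambda(\xi)\to\frac12\int_I\ln|T'|\,dx$ as $\xi\to\infty$;
\item there are arbitrarily small $\xi>0$ with $\lambda(\xi)>0$.
\end{enumerate}
In particular, if $\int_I\ln|T'|\,dx<0$, the system exhibits Noise Induced Order.
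\end{theorem}

The proof is completed in Section \ref{sec:proof}. We do not prove stochastic stability. Instead we use the freedom to choose $\xi$. The a.c.i.p.\ provides small neighborhoods $U$ of the critical point near which a definite proportion of the points make a very long expanding excursion before entering $U$. We choose $\xi$ so that the noise, accumulated along one return, is just able to move a point across $U$. Then from every starting point the random orbit has a definite chance of making such an excursion. A failed attempt lowers the logarithm of the derivative by $O(\ln(1/\xi))$, and a successful one raises it by an arbitrarily large multiple of $\ln(1/\xi)$.

For the family $T_{\alpha,\beta}$, with $\alpha>1$ and $0<\beta\le1$, call a parameter \textbf{stochastic} if the map has an a.c.i.p.\ with positive exponent.

\begin{theorem}\label{thm:family}
Let $\rho$ be a mother noise kernel of mean zero. The parameters $(\alpha,\beta)$ at which $T_{\alpha,\beta}$ exhibits Noise Induced Order form a relatively open set. It contains every stochastic parameter with
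\[
\ln(2\alpha\beta)<\alpha-1 .
\]
For each $\alpha\ge7/3$ it contains an interval of values of $\beta$.
\end{theorem}

Some restriction on the map is necessary.

\begin{theorem}\label{thm:counter}
Conjecture \ref{conj} is false. For every mother noise kernel there is a continuous, piecewise $C^\infty$, topologically exact map $T:I\to I$ such that:
\begin{enumerate}
\item $T$ has a unique a.c.i.p., which is equivalent to Lebesgue measure and has positive exponent;
\item $\ln|T'|\in L^p$ for $p<2$, and $\int_I\ln|T'|\,dx<0$;
\item for every $\xi>0$ the stationary measure is unique and $\lambda(\xi)<0$.
\end{enumerate}
Moreover $\lambda(\xi)\to-\infty$ as $\xi\to0$.
\end{theorem}

\begin{remark}
Theorem \ref{thm:main} does not assert that $\lambda(\xi)>0$ for all small $\xi$, nor that R1 holds. We do not know whether the assumption of mean zero can be removed.
\end{remark}

\subsection{Structure of the paper}
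Section \ref{sec:annealed} treats stationary measures and gives a lower bound for the probability that a random orbit follows a given branch. Section \ref{sec:det} is deterministic and constructs the neighborhoods $U$. Theorems \ref{thm:main}, \ref{thm:family} and \ref{thm:counter} are proved in Sections \ref{sec:proof}, \ref{sec:model} and \ref{sec:counter}.

\section{The annealed transfer operator}\label{sec:annealed}

We write $|A|$ for Lebesgue measure and $tA$ for the dilation of $A$ about $0$. The letters $c,C$ denote positive constants that may change from line to line.

\subsection{Stationary measures}
Stationary measures are the fixed points of the annealed operator $\nu\mapsto\pi_*(\rho_\xi*T_*\nu)$. They exist when $T$ is continuous. Each has a density $f$ of variation at most $C/\xi$ \cite[Section 2]{Ni}, so that
\begin{equation}\label{eq:bv}
\|f-\tfrac12\|_\infty\le C/\xi .
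\end{equation}
The uniqueness argument below is standard; compare \cite{BY,Ji}.

\begin{lemma}\label{lem:soft}
Let $T$ be continuous. Suppose there is a point $p$ such that $\bigcup_nT^{-n}(O)$ is dense in $I$ for every neighborhood $O$ of $p$. Then the stationary measure is unique for all $\xi>0$. Among such maps, $\lambda$ depends continuously on $\xi>0$, $T\in C^0$ and $\ln|T'|\in L^1$. It tends to $\frac12\int_I\ln|T'|\,dx$ as $\xi\to\infty$.
\end{lemma}

\begin{proof}
If $x$ is in the support of a stationary measure, then the density is positive almost everywhere on $I\cap(T(x)-\xi,T(x)+\xi)$. So the support is closed, forward invariant and has interior, and hence contains $p$. Thus no two stationary measures are mutually singular. The positive and negative parts of a difference of stationary densities are fixed by the operator, so uniqueness follows.

For $\xi$ bounded below, the stationary densities are uniformly bounded and precompact in $L^1$. As $(T,\xi)$ converges, every limit of them is stationary for the limit system. This gives continuity, and \eqref{eq:bv} gives the limit at infinity.
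\end{proof}

\subsection{Generalities on monotone branches}
From here to the end of Section \ref{sec:proof}, $T$ and $\rho$ are as in Theorem \ref{thm:main}. An open interval containing $0$ is \textbf{nice} if the forward orbit of its boundary avoids it. We use the following standard facts \cite[Chapters III--V]{MS}.
\begin{itemize}
\item The preimages of $0$ are dense, and there are arbitrarily small nice intervals.
\item Almost every orbit enters every neighborhood of $0$, and enters the set where the density of $\mu_0$ is positive.
\item Since $\mu_0$ exists and has positive exponent, $T$ is not infinitely renormalizable.
\end{itemize}
By the first fact, points whose orbits stay away from $0$ are dense. Shrinking $\tilde I$, we assume that its endpoints are such points.

The hyperbolic distance $d_D$ on an interval $D=(a,b)$ has density
\[
\gamma_D(u)=(u-a)^{-1}+(b-u)^{-1}.
\]
We have $\gamma_D(u)\le2/\dist(u,\partial D)$, and $\gamma_D(u)\ge1/|u-e|$ for every $e\notin D$. Since the Schwarzian derivative is negative, a monotone branch $T^k:J\to D=T^k(J)$ does not decrease hyperbolic distances. If $g$ is its inverse and $h=|g'|$, then $h^{-1/2}$ is concave. Concavity implies that $h$ and $\ln h$ are convex, that $|h'|\le2h/\dist(\cdot,\partial D)$, and that
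\begin{equation}\label{eq:onesided}
h(u)\le4h(u')\quad\text{if $u'$ lies between $u$ and the end of $D$ nearest to $u$.}
\end{equation}
In particular $h$ and $\dist(\cdot,\partial D)$ vary by bounded factors on intervals of bounded hyperbolic length. We refer to this as the Koebe principle.

Write $x_k=T^k(x)$ and $a_k(x)=|(T^k)'(x)|$. The \textbf{cylinder} $Z_k(x)$ is the component of $\tilde I\setminus\bigcup_{i<k}T^{-i}(0)$ containing $x$. As in the Hofbauer tower (see \cite{Ke}), we keep track of
\[
D_k(x)=T^k(Z_k(x)),\qquad w_k(x)=\dist(x_k,\partial D_k(x)).
\]
Let $g_k:D_k\to Z_k$ be the inverse branch. The sequence $a_k\gamma_{D_k}(x_k)$ is nondecreasing, and
\begin{equation}\label{eq:schwarz}
\frac{w_n}{a_n}\le\frac{2\min(w_k,|x_k|)}{a_k}\qquad(k<n).
\end{equation}
Also $w_{i+k}(x)\le w_k(x_i)$. From $|T''(x)/T'(x)|\le C/|x|$ we get
\begin{equation}\label{eq:rec}
\frac{|T'(x_k)|}{w_{k+1}}\le\frac1{w_k}+\frac C{|x_k|}.
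\end{equation}
Two sums measure the effect of the noise along the orbit of $x$:
\[
\Sigma_N(x)^2=\xi^2\sum_{k=1}^Na_k(x)^{-2},\qquad \ell_N(x)=\xi^2\sum_{k=1}^Nw_k(x)^{-2}.
\]
The first is the size of the accumulated noise, pulled back to time $0$. The second compares the noise with the room available in the branch.

\subsection{Lower bounds along a branch}
Let $\eta=\inf_{[-1,1]}\rho/\sup\rho$. Call a bounded function $F\ge0$ \textbf{nearly unimodal} if
\[
F(t)\ge\tfrac12\eta^2\min(F(t^-),F(t^+))\qquad\text{whenever }t^-<t<t^+ .
\]
The next lemma is a variant of Ibragimov's theorem that log-concave kernels preserve unimodality \cite{Ib}.

\begin{lemma}\label{lem:unimodal}
If $F$ is nearly unimodal, so is $G(t)=\int\rho_\xi(v-t)F(v)\,dv$.
\end{lemma}

\begin{proof}
Let $t^-<t<t^+$ and $r=\min(G(t^-),G(t^+))>0$. Let $P$ be the convex hull of $\{F\ge r\}$. On $P$ we have $F\ge\eta^2r/2$.

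Suppose that the window $[t-\xi,t+\xi]$ has a point to the right of $P$. Then $F<r$ to the right of the window. Since $G(t^+)\ge r$, the interval $O^+=[t^+-\xi,t+\xi]$ has positive length, and the mean of $F$ on it with weight $\rho_\xi(\cdot-t^+)$ is at least $r$. So $O^+$ meets $P$, and contains all points of the window to the right of $P$. The Lebesgue mean of $F$ on $O^+$ is at least $\eta r$. Define $O^-$ in the same way if the window has a point to the left of $P$.

On the union of those $O^\pm$ that are defined, the mean of $F$ with weight $\rho_\xi(\cdot-t)$ is at least $\eta^2r/2$. The rest of the window lies in $P$. Hence $G(t)\ge\eta^2r/2$.
\end{proof}

\begin{definition}
A segment $X_0,\dots,X_N$ is \textbf{$M$-tame}, with cylinder $Z_N(x)$, if for $1\le k\le N$ we have $X_{k-1}\in T^{k-1}(Z_k(x))$ and $X_k=T(X_{k-1})+\omega_k\in D_k(x)$, and if
\[
\xi^2\sum_{k=1}^N\dist\big(T(X_{k-1}),\partial D_k(x)\big)^{-2}\le M .
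\]
\end{definition}

Since $D_k\subset(-1,1)$ for $k\geq1$, the boundary condition plays no role on such a segment, and $N\le M\xi^{-2}$. The cylinder is determined by the signs of $X_0,\dots,X_{N-1}$.

\begin{lemma}\label{lem:follow}
For every $H\ge1$ there is $\kappa\geq1$ such that for every $M\geq1$ there are $c>0$ and $M'$, independent of $\xi$, with the following property. Let $U\ni0$ be an open interval and $1\le n\le N$. Let $x\in\tilde I$ and $y\in Z_n(x)$ satisfy $x_k\notin U$ for $k<N$ and $y_k\notin U$ for $k<n$. Suppose that for some $s>0$, with all quantities evaluated at $x$,
\begin{equation}\label{eq:hyp}
\begin{gathered}
d_{D_n}(x_n,y_n)\le H,\qquad sa_n\le Hw_n,\qquad |x-y|\le s\le\Sigma_n/\kappa,\\
\Sigma_N\le Ms,\qquad\ell_N\le M.
\end{gathered}
\end{equation}
Consider the random orbits from $y$ that are $M'$-tame with cylinder $Z_N(x)$ and avoid $\frac12U$ before time $N$. On this event, the density of $X_N$ at the point $x_N$ is at least $c/(sa_N)$.
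\end{lemma}

\begin{proof}
Let $R_k\subset D_k$ be the hyperbolic $\ln2$-neighborhood of $[x_k,y_k]$ if $k\le n$, and of $x_k$ if $k>n$. On $R_k$ we have $|g_k'|\asymp1/a_k$ and $\dist(\cdot,\partial D_k)\asymp w_k$. In this proof, constants depend only on $H$ and $\rho$ until the last step. Let $J_{k-1}$ be the preimage of $R_k$ in $T^{k-1}(Z_k)$. Put
\[
p(u_0)=\int\prod_{k=1}^N\mathbf 1_{J_{k-1}}(u_{k-1})\,\rho_\xi(u_k-T(u_{k-1}))\,du_1\cdots du_{N-1},\qquad u_N=x_N .
\]
The paths counted here are $CM$-tame. They avoid $\frac12U$ before time $N$, because the hyperbolic density of $T^{k-1}(Z_k)$ is at least $1/|u|$. So it suffices to bound $p(y)$ from below.

Near unimodality is preserved by composing with a monotone map and by multiplying by the indicator of an interval. By Lemma \ref{lem:unimodal}, $p$ is nearly unimodal. It therefore suffices to find a point on each side of $y$ where $p\ge c/(sa_N)$.

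\emph{Step 1: a moving bump.} Let $\psi(t)=(1-t^2)_+^2$. For a small $\theta>0$ put
\[
s_k=\theta\min\Big(\frac s{2H},\frac1{a_k\gamma_{D_k}(x_k)}\Big),\qquad\sigma_k=\frac\xi{s_ka_k}.
\]
The $s_k$ are nonincreasing, $s_k=s_0$ for $k\le n$, and $s_ka_k\le\theta w_k$. Let $z_0=y\pm s_0$, with either sign, and
\[
z_k=z_0+(x-z_0)\min(1,\Sigma_k^2/\Sigma_n^2).
\]
Then $|z_k-z_{k-1}|\le2s\xi^2/(a_k\Sigma_n)^2$, which gives
\begin{equation}\label{eq:shift}
|z_k-z_{k-1}|\le2\sigma_k^2s_k/\kappa^2,\qquad a_k|z_k-z_{k-1}|\le2\xi/\kappa .
\end{equation}
Define $\varphi_{k,z}=|g_k'|\,\psi((g_k-z)/s_k)$ on $D_k$, and $\varphi_{k,z}=0$ elsewhere. If $\theta$ is small, $\varphi_{k,z_{k-1}}$ and $\varphi_{k,z_k}$ are supported in $R_k$. Hence the push-forward by $T$ of the density $\mathbf 1_{J_{k-1}}\varphi_{k-1,z_{k-1}}$ is at least $\varphi_{k,z_{k-1}}$.

\emph{Step 2: one convolution.} Write $\varphi=\varphi_{k,z_{k-1}}$, $\tilde\varphi=\varphi_{k,z_k}$ and $\sigma=\sigma_k$. We claim that for $\kappa$ large,
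\begin{equation}\label{eq:conv}
\rho_\xi*\varphi\ge e^{-C\sigma^2}\tilde\varphi .
\end{equation}
The support $P$ of $\varphi$ has length comparable to $\xi/\sigma$. By \eqref{eq:shift}, each point $u$ of the support of $\tilde\varphi$ is within $\xi/4$ of $P$. Fix such a point.

Let $h=|g_k'|$ and $t=(g_k-z_{k-1})/s_k$. We have $h''\ge0$ and $|h'|s_k/h^2\le C\theta$ on $P$. So for $\theta$ small,
\[
\varphi''\ge h\,(t')^2(\psi''(t)-1)\ge h\,(t')^2(1-24\psi(t))\quad\text{on }P.
\]
Thus $\varphi$ is $C^1$ with Lipschitz derivative, and almost everywhere
\[
a_k\varphi''\ge(\sigma/\xi)^2(c\mathbf 1_P-Ca_k\varphi),\qquad a_k|\varphi'|\le C\sigma/\xi .
\]
Since the noise has mean zero, Taylor's formula gives
\[
(\rho_\xi*\varphi-\varphi)(u)=\int_{-\xi}^\xi Q(v)\varphi''(u-v)\,dv,
\]
where $Q(v)=\mathbb E(\omega_1-v)_+$ for $v\ge0$ and $Q(v)=\mathbb E(v-\omega_1)_+$ for $v<0$. We have $0\le Q\le\xi$, and $Q\ge c\xi$ on $[-\xi/2,\xi/2]$. For small $\sigma$ it follows that
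\[
a_k(\rho_\xi*\varphi-\varphi)(u)\ge\sigma^2\big(c-C\sigma-Ca_k\varphi(u)\big).
\]
By \eqref{eq:shift}, $a_k|\tilde\varphi-\varphi|\le C\sigma^2/\kappa^2$. So there is $\sigma_*>0$ such that \eqref{eq:conv} holds for $\sigma\le\sigma_*$ and $\kappa$ large.

If $\sigma>\sigma_*$, the interval $[u-\xi,u+\xi]$ contains a definite proportion of $P$. Then $\rho_\xi*\varphi(u)\ge c/(\sigma a_k)\ge(c/\sigma)\tilde\varphi(u)$, which again gives \eqref{eq:conv}.

\emph{Step 3: iteration.} By \eqref{eq:hyp}, $\sum_{k\le N}\sigma_k^2\le C(\Sigma_N^2/s^2+\ell_N)\le CM^2$. Steps 1 and 2 give
\[
\int\varphi_{0,z_0}(u)\,p(u)\,du\ge e^{-CM^2}\varphi_{N,x}(x_N)=e^{-CM^2}/a_N .
\]
The function $\varphi_{0,z_0}$ is at most $1$ and vanishes outside an open interval of length $2s_0\le s$ adjacent to $y$. This interval can be taken on either side of $y$, which gives the two required points.
\end{proof}

\subsection{Derivatives along random orbits}
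Put $S_k=\sum_{i<k}\ln|T'(X_i)|$.

\begin{lemma}\label{lem:tame}
Fix $M$ and let $\xi$ be small. For every starting point, outside an event of probability at most $4M/\ln^2(1/\xi)$, every $M$-tame initial segment $X_0,\dots,X_N$ satisfies
\[
\min_{k\le N}S_k\ge-3\ln(1/\xi),\qquad S_N\ge-\ln|g_N'(X_N)|-\ln(1/\xi).
\]
\end{lemma}

\begin{proof}
Let $v_i=T(X_{i-1})$. On a tame segment $|T'(X_i)|=|g_i'(X_i)|/|g_{i+1}'(v_{i+1})|$. Therefore
\[
S_k=-\ln|g_k'(v_k)|+\sum_{i=1}^{k-1}\ln\frac{|g_i'(X_i)|}{|g_i'(v_i)|}
=-\ln|g_k'(X_k)|+\sum_{i=1}^{k}\ln\frac{|g_i'(X_i)|}{|g_i'(v_i)|}.
\]
By convexity of $\ln|g_i'|$, the $i$-th summand is at least $q_i\omega_i$, where $q_i=g_i''(v_i)/g_i'(v_i)$. Set $q_i=0$ as soon as $X_0,\dots,X_{i-1}$ violate one of the conditions in the definition of tameness. Then $q_i$ depends only on $X_0,\dots,X_{i-1}$, and $\xi^2\sum q_i^2\le4M$. So $\sum q_i\omega_i$ is a martingale of variance at most $4M$. By Doob's inequality it stays above $-\ln(1/\xi)$ outside an event of the stated probability. Finally, $|g_k'(v_k)|\le C/\dist(v_k,\partial D_k)\le C\sqrt M/\xi\le\xi^{-2}$.
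\end{proof}

\section{Deterministic behavior}\label{sec:det}

For an open interval $J$, let $\nu(J)$ be the least $k\ge0$ with $0\in T^k(J)$, and put
\[
\cL(J)=\sum_{k=0}^{\nu(J)}|T^k(J)|^{-2}.
\]
Both quantities are finite, and they do not increase when $J$ is enlarged.

We shall use the elementary covering lemma in the following form. If intervals $W$ with $|A\cap W|\ge c|W|$ cover almost all of a set $X$, then $|A\cap\bigcup W|\ge c|X|/3$.

\subsection{Holes}

\begin{definition}
Fix $\delta>0$. A \textbf{hole} is a pair of open intervals $0\in U\subset V$ such that:
\begin{enumerate}
\item $T$ takes the same value at the two ends of $U$;
\item $T^k(\partial U)$ and $T^k(\partial\tilde I)$ avoid $V$ for all $k\ge1$;
\item both components of $V\setminus\overline U$, called \textbf{collars}, have length at least $\delta|U|$.
\end{enumerate}
\end{definition}

We consider sequences of holes with $\delta$ fixed and $|U|\to0$. Constants never depend on the hole. The two components of $U\setminus\{0\}$, called the \textbf{halves} of $U$, have comparable lengths.

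Let $\tau(x)$ be the least $k\ge0$ with $x_k\in U$. An \textbf{entry domain} is a component of a set $\{\tau=N\}$. Let $m$ be the least $k\ge1$ with $T^k(U)\cap U\ne\emptyset$; it tends to infinity as $|U|\to0$. Put
\[
B=\sum_{k=1}^m|T^k(U)|^{-2},\qquad
\cE_K=\big\{x:\ \tau(x)<\infty,\ x_{\tau(x)}\in\tfrac12U,\ a_{\tau(x)}(x)\ge B^K\big\}.
\]
The noise amplitude will be comparable to $B^{-1/2}$, and the points of $\cE_K$ will supply the long excursions.

\begin{lemma}\label{lem:hole}
For small holes the following hold.
\begin{enumerate}
\item If $\tau(x)=N$, the component $\hat Z$ of $T^{-N}(V)$ containing $x$ is mapped diffeomorphically onto $V$, and $\tau\ge N$ on $\hat Z$.
\item If $\tau(y)\ge n\geq1$, there is an interval $G\subset D_n(y)$ of length $cw_n(y)$, with endpoint $y_n$, such that $\tau\ge n$ on $g_n(G)$.
\item $T^m(U)$ contains a collar, and $|U|^{-2}\le B\le e^{Cm}$.
\end{enumerate}
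\end{lemma}

\begin{proof}
(1) For $k<N$ the interval $T^k(\hat Z)$ misses $\partial U$ and contains $x_k\notin U$, so it misses $U$. Its ends are mapped to $\partial V$ because the orbit of $\partial\tilde I$ avoids $V$.

(2) The set $P=\{x\in Z_n(y):\tau(x)\ge n\}$ is an interval containing $y$. It suffices to show that its hyperbolic length in $Z_n(y)$, or that of one of its first $n$ images, is at least $\ln(1+\delta)$. This is clear if $P$ shares an end with $Z_n(y)$. Otherwise its two ends hit $\partial U$ at two different times $k<k'<n$. At time $k'$ the first end is outside $V$, so $T^{k'}(P)$ contains a collar. A collar has hyperbolic length at least $\ln(1+\delta)$ in any interval that omits $0$.

(3) $T^m(U)$ meets $U$, and $T^m(\partial U)$ is outside $V$. So $T^m(U)$ contains a collar, and
\[
\delta|U|\le|T^m(U)|\le C^{m-k}|T^k(U)|\qquad(1\le k\le m).
\]
Since $|T(U)|\le C|U|^\alpha$, the case $k=1$ gives $|U|\ge e^{-Cm}$. The bounds on $B$ follow.
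\end{proof}

By (1) and the Koebe principle, the entry map to $U$ has bounded distortion on each entry domain.

\subsection{Consequences of the invariant measure}

\begin{lemma}\label{lem:long}
Fix $K$ and $\epsilon>0$. For all small holes, $|\cE_K\cap G|\ge c|G|$ for every interval $G$ of length at least $\epsilon$. The constant $c$ does not depend on $K$ or $\epsilon$.
\end{lemma}

\begin{proof}
Let $t=\lfloor m/2\rfloor$ and $O=\bigcup_{k=1}^tT^k(U)$. The sets $T^{-i}(U)$, $0\le i<t$, are disjoint, and $T^t$ maps them into $O$. Hence $t\mu_0(U)\le\mu_0(O)$. Since $T^t$ is monotone on each of the $t$ intervals forming $O$, we have $|O\cap\{a_t\ge t^2\}|\le2/t$. By Birkhoff's theorem $\mu_0(a_t<t^2)\to0$. So $\mu_0(O)\to0$ and $m\mu_0(U)\to0$.

It follows that $\tau/m\to\infty$ in $\mu_0$-measure. By Birkhoff's theorem again, $m^{-1}\ln a_\tau\to\infty$ in $\mu_0$-measure. The same holds in Lebesgue measure, since almost every orbit enters the set where the density of $\mu_0$ is positive. As $B\le e^{Cm}$, we get $a_\tau\ge B^{K+1}$ outside a set whose length tends to $0$. The entry domain of such a point has length at most $CB^{-K-1}$, and a definite proportion of it lies in $\cE_K$.
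\end{proof}

\begin{lemma}\label{lem:slow}
There are $\epsilon_0>0$ and a neighborhood $O$ of $0$ such that, for every hole, the set
\[
E=\{x\in O:\ \tau(x)<\infty,\ w_k(x)<\epsilon_0\text{ for }1\le k\le\tau(x)\}
\]
satisfies $|E|\le C/m$.
\end{lemma}

\begin{proof}
We begin as in Ledrappier's construction of unstable manifolds \cite{Le}. By \eqref{eq:rec},
\[
\frac1{w_k(x)}\le\frac1{w_0(x)a_k(x)}+C\sum_{i=1}^k\frac1{|x_{k-i}|\,a_i(x_{k-i})}.
\]
Under $\mu_0$ the sum is distributed as a partial sum of $\sum_i(|x_{-i}|\,a_i(x_{-i}))^{-1}$ on the natural extension. This series converges almost surely, because the exponent is positive and $\ln|x|\in L^1(\mu_0)$. So for some $\epsilon_0$ and all large $k$ we have $\mu_0(w_k\ge2\epsilon_0)\ge1/2$, and therefore $|\{w_k\ge2\epsilon_0\}|\ge c$.

Choose $O$ and $i_0$ so that every interval of length $\epsilon_0$ has a subinterval mapped diffeomorphically onto $O$ by some $T^i$ with $i\le i_0$. Fix $N$, let $E'=E\cap\{\tau\le N\}$, and put
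\[
F_k=\{x:\ w_k(x)\ge\epsilon_0,\ x_{k+i}\in E'\text{ for some }i\le i_0\}.
\]
If a cylinder $Z_k$ meets $\{w_k\ge2\epsilon_0\}$, then $T^k$ maps $Z_k\cap\{w_k\ge\epsilon_0\}$ with bounded distortion onto an interval of length at least $2\epsilon_0$. Hence $|F_k|\ge c|E'|$ for large $k$.

A point $x\in F_k$ visits $U$ at the time $t=k+i+\tau(x_{k+i})\le k+i_0+N$. The last time $l\le t$ with $w_l(x)\ge\epsilon_0$ lies in $[k,k+i_0]$. So each visit to $U$ accounts for at most $i_0+1$ values of $k$. Visits are at least $m$ apart. Averaging over $k$ gives $|E'|\le C/m$, and we let $N\to\infty$.
\end{proof}

\subsection{Choice of the holes}

\begin{proposition}\label{prop:holes}
There is a sequence of holes, with $|U|\to0$, having the following properties.
\begin{enumerate}
\item[H1] Each collar $\Gamma$ satisfies $\nu(\Gamma)\le Cm$ and $\cL(\Gamma)\le CB$.
\item[H2] There is an interval $Y$ with $U\subset Y\subset V$ and $|Y|\le C|U|$, of hyperbolic length at most $C$ in $V$, such that for every $K$ we eventually have $|\cE_K\cap Y|\ge c|U|$.
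\end{enumerate}
The constants do not depend on $K$.
\end{proposition}

\begin{proof}
\emph{Step 1: a criterion for H2.} Suppose we have intervals $U'\subset V'$, and an interval $A$ adjacent to $U$, with the following properties.
\begin{enumerate}
\item[(a)] $U'$ has bounded hyperbolic length in $V'$, and $|U'|\ge|U|$. For every $K$, eventually $|\cE_K\cap U'|\ge c|U'|$.
\item[(b)] $c|U|\le|A|\le|U|$, and $A$ occupies at most half of a collar $\Gamma$.
\item[(c)] For almost every $x\in A$ there are a time $N$ with $x_N\in U'$ and an interval $\hat W$, with $x\in\hat W\subset\Gamma$, such that $T^N:\hat W\to V'$ is a diffeomorphism and $\tau\ge N$ on $\hat W$.
\end{enumerate}
Let $W\subset\hat W$ be the preimage of $U'$. It has bounded hyperbolic length in $\Gamma$ and meets $A$, so $|W|\le C|U|$. Hence $a_N\ge c\ge1/B$ on $W$, and a definite proportion of $W$ lies in $\cE_{K-1}$. By the covering lemma, H2 holds with $Y$ the convex hull of $U$ and all the intervals $W$.

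\emph{Step 2: nonrecurrent critical point.} Take a small nice interval $V$ whose closure misses the orbit of $T(0)$. There are points arbitrarily close to $0$ that never return to $V$. Otherwise a one-sided neighborhood of $0$ would lie in a single return domain, and $0$ would return to $\overline V$. Using these points as ends of $U$, we get holes with $V$ fixed. Each collar contains a fixed interval, so H1 holds.

For H2 take $V'=V$ and $U'=\frac12V$. Property (a) follows from Lemma \ref{lem:long}. In (c) let $N$ be the first return time to $U'$, and argue as in Lemma \ref{lem:hole}(1). The interval $\hat W$ lies in $V$ because $V$ is nice.

\emph{Step 3: the principal nest.} From now on $0$ is recurrent. Let $I^0$ be a small nice interval. Let $r_n$ be the first return time of $0$ to $I^n$, and let $I^{n+1}$ be the component of $T^{-r_n}(I^n)$ containing $0$. These intervals are nice. Since $T$ is not infinitely renormalizable, they shrink to $0$, and there are infinitely many $n$ with $T^{r_{n-1}}(0)\notin I^n$. List these as $n_1<n_2<\cdots$, and put
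\[
V_j=I^{n_j},\qquad U_j=I^{n_j+1},\qquad t_j=r_{n_j}.
\]
We use the real bounds of Martens \cite{Ma} (see also \cite[Theorem A]{SV}): there is $\delta>0$ such that both components of $V_j\setminus U_j$ have length at least $\delta|U_j|$ for all large $j$. So $(U_j,V_j)$ is a hole. We write $\tau_j,m_j,B_j$ for its data.

We have $V_j\subset U_{j-1}$ and $m_j\ge t_j$. Also $t_{j+1}\ge t_j+t_{j-1}$, because $T^{t_j}(0)\in U_{j-1}$ needs $t_{j-1}$ steps to return to $V_{j-1}$. Hence
\begin{equation}\label{eq:fib}
m_j\ge c\,2^{j/2},\qquad\sum_{i\le j}t_i\le Cm_j .
\end{equation}
We need the following familiar property of central cascades (compare \cite{Ma,Ly}).

\smallskip
($*$) \emph{If $x$ first enters $V_j$ at time $N$, and $\hat W$ is the component of $T^{-N}(V_{j-1})$ containing $x$, then $T^k(\hat W)$ misses $V_j$ for $k<N$. So $T^N:\hat W\to V_{j-1}$ is a diffeomorphism.}
\smallskip

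To prove it, let $R=T^{t_{j-1}}$ and $q=n_j-n_{j-1}$. For $n_{j-1}<i\le n_j$ the map $R$ sends $\partial I^i$ to $\partial I^{i-1}$. For $n_{j-1}<i<n_j$ it sends $I^i\setminus I^{i+1}$ into $I^{i-1}\setminus I^i$. So $\partial V_j$ visits $V_{j-1}$ only at the times $lt_{j-1}$ with $l<q$. If $T^k(\hat W)$ met $V_j$, it would meet $\partial V_j$, and then $N-k=lt_{j-1}$ with $1\le l<q$. It would lie in the component $I^{n_{j-1}+l}$ of $R^{-l}(V_{j-1})$. But $R^l$ maps $I^{n_{j-1}+l}\setminus V_j$ outside $V_j$, contradicting $x_N\in V_j$.

The same description shows that $R^l(0)\notin V_j$ for $1\le l\le q$. So $t_j>qt_{j-1}$, and $T^{t_j}(\partial V_j)$ misses $V_{j-1}$.

\emph{Step 4: proof of H1.} Let $\hat U$ be the component of $T^{-t_j}(V_{j-1})$ containing $0$. By the last remark, $U_j\subset\hat U\subset V_j$. Let $\Gamma'$ be a component of $\hat U\setminus\overline{U_j}$. By ($*$) applied to $T(0)$, the map $T^{t_j}$ sends $\Gamma'$ diffeomorphically onto a component of $V_{j-1}\setminus\overline{V_j}$. This component contains a collar of the hole $j-1$. Since $V_j\subset U_{j-1}$ has bounded hyperbolic length in $V_{j-1}$, we get
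\[
|T^k(\Gamma')|\ge c|T^k(U_j)|\qquad(1\le k\le t_j).
\]
The case $k=1$ and the form of $T$ near $0$ give $|\Gamma'|\ge c|U_j|$.

Let $\nu_j$ and $\cL_j$ be the maxima of $\nu$ and $\cL$ over the two collars of the hole $j$. Let $B_j'=\sum_{k=1}^{t_j}|T^k(U_j)|^{-2}\le B_j$. We have shown that
\[
\nu_j\le t_j+\nu_{j-1},\qquad\cL_j\le CB_j'+\cL_{j-1}.
\]
For $1\le k\le t_{j-1}$ the interval $T^k(U_{j-1})$ contains the disjoint intervals $T^k(U_j)$ and $T^k(\Gamma')$. So $B_j'\ge(1+c)B_{j-1}'$. Together with \eqref{eq:fib}, this gives H1.

\emph{Step 5: selection of a subsequence.} The interval $U_{j-1}$ is, up to a null set, a union of entry domains of $U_j$. Call such a domain \textbf{slow} if all its points satisfy $w_k<\epsilon_0$ for $1\le k\le\tau_j$, and \textbf{fast} otherwise. Let $p_j$ be the proportion of $U_{j-1}$ covered by fast domains. We claim that $\limsup p_j>0$.

Suppose that $p_j\to0$, and fix a large $i$. Let $E_j$ be the set of $x\in U_i$ such that, for each $i<l\le j$, the first entry of $x$ into $U_{l-1}$ falls in a slow domain of $U_l$. This is a union of entry domains of $U_j$. Bounded distortion gives $|E_{j+1}|\ge(1-Cp_{j+1})|E_j|$, so $|E_j|\ge(9/10)^{j-i}|U_i|$. But on $E_j$ we have $w_k<\epsilon_0$ for $1\le k\le\tau_j$. By Lemma \ref{lem:slow} and \eqref{eq:fib}, $|E_j|\le C2^{-j/2}$. This is a contradiction.

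We keep only a subsequence of holes along which $p_j\ge c$.

\emph{Step 6: proof of H2.} Apply Step 1 to the hole $j$, with $V'=V_{j-1}$ and $U'=(1+\delta/2)U_{j-1}$.

By the Koebe principle, each point $x$ of a fast domain has $w_k(x)\ge c\epsilon_0$ for some $1\le k\le\tau_j(x)$. Lemma \ref{lem:hole}(2) gives an interval $G$ with endpoint $x_k$ such that $\tau_j\ge k$ on $g_k(G)$. We may take $G$ of a fixed length, so small that its hyperbolic length in $D_k(x)$ is at most $\ln(1+\delta/2)$. Since $0\notin Z_k(x)$, we get $g_k(G)\subset U'$. By \eqref{eq:schwarz}, $a_k\ge c$ on $g_k(G)$. By Lemma \ref{lem:long}, a definite proportion of $g_k(G)$ lies in $\cE_{K-1}$. The covering lemma and $p_j\ge c$ now give (a).

Take $A\subset\Gamma'$ satisfying (b). For $x\in A$ let $N$ be the first return time to $V_j$; it exceeds $t_j$. Apply ($*$) to $x_{t_j}$. The resulting interval misses $V_j$, and it lies in $V_{j-1}$ because $V_{j-1}$ is nice. So it lies in $T^{t_j}(\Gamma')$. Its preimage in $\Gamma'$ is the interval required in (c).
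\end{proof}

From now on all holes belong to this sequence. Since $T^m(U)$ contains a collar, H1 gives
\begin{equation}\label{eq:half}
\cL(U^\pm)\le CB\qquad\text{for both halves $U^\pm$ of $U$.}
\end{equation}

\subsection{The cost of an excursion}
An orbit can avoid $U$ for a very long time. We show that the sum $\sum w_k^{-2}$ along it is nevertheless of order $B$ on average.

Let $J\subset\tilde I$ be an open interval. For $u\in J$ let $w_k^J(u)$ be the distance from $u_k$ to the boundary of $T^k(Z_k(u)\cap J)$. Let $\Lambda_J(u)$ be the sum of $w_k^J(u)^{-2}$ over those $1\le k\le\tau(u)$ for which the nearest boundary point is not the image of an end of $J$.

\begin{lemma}\label{lem:cost}
Let $e\notin J$, $b>0$ and $h(u)=b/(b+|u-e|)^2$. Then $\int_Jh\Lambda_J\,du\le CB$.
\end{lemma}

\begin{proof}
Consider a term of $\Lambda_J(u)$, with index $k$. The nearest boundary point is $z_k$, where $z\in J$ and $z_i=0$ for some $i<k$. Since $u_i\notin U$, there is an interval $P$ adjacent to $z$, lying between $z$ and $u$, which $T^i$ maps monotonically onto a half $U^\pm$. Moreover $k-i\le\nu(U^\pm)$. The interval $P$ depends only on $z$ and on the side of $z$ containing $u$. We group the terms according to $P$ and $k$; these determine $Z_k(u)$.

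Let $h_k$ be the push-forward of the density $h$ by $T^k$ on $Z_k(u)\cap J$. Since $h$ is the modulus of the derivative of a M\"obius map, $h_k^{-1/2}$ is concave. By \eqref{eq:onesided}, for every $u$ in the group,
\[
h_k(u_k)\le\frac4{|T^k(P)|}\int_Ph\,,\qquad w_k^J(u)=|u_k-z_k|\ge|T^k(P)|.
\]
Integrating over $u_k$, the group contributes at most $4|T^k(P)|^{-2}\int_Ph$. By \eqref{eq:half}, the sum over $k$ is at most $CB\int_Ph$. Since $\int_Jh\le1$, it remains to show that the intervals $P$ have bounded overlap.

Distinct intervals $P$ with the same $i$ are disjoint. Suppose that $v$ lies in $P_1,\dots,P_l$, with times $i_1<\dots<i_l$ and $l\ge3$. Let $u$ be a point that gives rise to $P_l$. Then $\tau(u)>i_l$, and the images of $[v,u]$ omit $0$ up to time $i_l$. The interval $T^{i_1}[v,u]$ meets $\partial U$. So $T^{i_2}[v,u]$ contains both a point outside $V$ and a point of $U$, and hence a collar. By H1, $i_l-i_2\le Cm$. The times $i_1,\dots,i_l$ are visits of $v$ to $U$, so they are at least $m$ apart. Thus $l\le C+2$.
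\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Part (1) follows from Lemma \ref{lem:soft} with $p=0$. We prove part (2).

\subsection{Choice of the noise amplitude}
We shall fix a large constant $\kappa_1$ and then a large constant $M_1$. For each hole we take
\[
\xi=\sqrt{M_1/B}.
\]
Constants $c,C$ are independent of $\kappa_1$ and $M_1$. Constants $c',C'$ may depend on them. None depends on $K$ or on the hole, which is taken small once $K$ is given.

Let $I_0=I\setminus U$. If $T=T_{\alpha,1}$, we also remove from $I_0$ the points with $1-|y|<|T(U)|$.

\begin{lemma}\label{lem:sides}
Let $y\in I_0$, $d_{\tilde I}(x,y)\le C$ and $\tau(x)\ge n$. Then both components $J$ of $D_n(x)\setminus\{x_n\}$ satisfy $\cL(J)\le CB$. In particular $\xi\le C'w_n(x)$.
\end{lemma}

\begin{proof}
We have $J=T^l(J_0)$ with $l\le\nu(J_0)$, so $\cL(J)\le\cL(J_0)$. Here $J_0$ is either an interval between $0$ and some $x_i\notin U$, or a component of $\tilde I\setminus\{x\}$. In the first case we use \eqref{eq:half}. In the second, $|J_0|\ge c$ and $\cL(J_0)\le C$, unless $T=T_{\alpha,1}$. For that map, the length of an interval adjacent to $\pm1$ at least doubles at each step until it covers $0$. So $\cL(J_0)\le C|J_0|^{-2}\le C|T(U)|^{-2}\le CB$.
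\end{proof}

For $y\in I_0$ and $1\le n\le\tau(y)$, let $\Delta_n=a_n(y)\Sigma_n(y)$ be the size of the accumulated noise at time $n$. By \eqref{eq:schwarz},
\begin{equation}\label{eq:ell}
n\xi^2\le\ell_n(y)\le4\Delta_n^2/w_n(y)^2 .
\end{equation}
Call $y\in I_0$ \textbf{sensitive} if for some $1\le n\le\tau(y)$,
\begin{equation}\label{eq:sens}
\Delta_n\ge\kappa_1\min\big(w_n(y),\max(|y_n|,|U|)\big).
\end{equation}
By \eqref{eq:ell}, every $y\in I_0$ with $\tau(y)=\infty$ is sensitive.

\begin{lemma}\label{lem:success}
Let $\kappa_1$ be large and $y$ sensitive. With probability at least $c'$, the random orbit from $y$ has a $C'$-tame initial segment $X_0,\dots,X_N$ with $|g_N'(X_N)|\le B^{-K}$.
\end{lemma}

\begin{proof}
Let $n$ be the first time at which \eqref{eq:sens} holds, and write $w=w_n(y)$. If $n\ge2$, then $y_{n-1}\notin U$, and so $\Delta_{n-1}\le C\kappa_1\min(w_{n-1}(y),|y_{n-1}|)$. By \eqref{eq:rec} and Lemma \ref{lem:sides},
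\[
\Delta_n\le|T'(y_{n-1})|\Delta_{n-1}+\xi\le C'w .
\]
This also holds for $n=1$, with $\Delta_0=0$. Put $b=\min(\Delta_n/\kappa_1,w)$. Then
\begin{equation}\label{eq:b}
\min\big(w,\max(|y_n|,|U|)\big)\le b\le w,\qquad\kappa_1b\le\Delta_n\le C'b,\qquad\ell_n(y)\le C'.
\end{equation}
Let $e$ be the point of $\partial D_n(y)\cup\{0\}$ nearest to $y_n$, so that $|y_n-e|\le b$.

\emph{Step 1: many nearby points have long excursions.} By Lemma \ref{lem:hole}(2) there is an interval $G$ of length $cb\le b/2$, with endpoint $y_n$, such that $\tau\ge n$ on $g_n(G)$. For almost every $u\in G$, the point $g_n(u)$ enters $U$ at a finite time $N\ge n$. Let $\hat Z\subset Z_n(y)$ be its interval from Lemma \ref{lem:hole}(1), and put
\[
W=T^n\big(\hat Z\cap T^{-N}(Y)\big).
\]
This interval contains $u$ and has bounded hyperbolic length in $T^n(\hat Z)\subset D_n(y)$. We claim that $|W|\le Cb$. If $N>n$, this holds because $e\notin T^n(\hat Z)$ and $|u-e|\le2b$. If $N=n$, then $W=Y$, so $|W|\le C\min(w,|U|)\le Cb$.

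On $g_n(W)$ we have $\tau\ge N$, and $a_N\ge c|U|\ge1/B$ by \eqref{eq:schwarz}. Using H2 with $K+1$, a definite proportion of $W$ lies in $T^n(\cE_K\cap\hat Z)$. The covering lemma gives a set $\cX\subset\cE_K\cap Z_n(y)$ with $|T^n(\cX)|\ge cb$, whose points satisfy
\begin{equation}\label{eq:X}
\tau(x)\ge n,\qquad|x_n-y_n|\le Cb,\qquad d_{D_n}(x_n,y_n)\le C .
\end{equation}

\emph{Step 2: half of these excursions have bounded cost.} For $x\in\cX$, the Koebe principle shows that $a_k(x)\asymp a_k(y)$ and $w_k(x)\asymp w_k(y)$ for $k\le n$. So $\ell_n(x)\le C'$.

Suppose $\tau(x)>n$. Let $J$ be the component of $D_n(y)\setminus\{0\}$ containing $x_n$, and let $J^\pm$ be the components of $J\setminus\{x_n\}$. Then $w_{n+k}(x)=w_k^J(x_n)$ for $k\ge1$, so
\[
\sum_{n<k\le\tau(x)}w_k(x)^{-2}\le\cL(J^-)+\cL(J^+)+\Lambda_J(x_n).
\]
The first two terms are at most $CB$, by Lemma \ref{lem:sides} and \eqref{eq:half}. There are at most two intervals $J$, and neither contains $e$. The weight $h$ of Lemma \ref{lem:cost} is at least $c/b$ on $T^n(\cX)$. By Chebyshev's inequality we may discard at most half of $T^n(\cX)$ and assume that $\Lambda_J(x_n)\le CB$. Thus
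\[
\ell_{\tau(x)}(x)\le C'\qquad\text{for all }x\in\cX .
\]

\emph{Step 3: the random orbit follows them.} Let $s=C_1b/a_n(y)$, with $C_1$ a constant such that $|x-y|\le s$ on $\cX$. We check \eqref{eq:hyp} for $x\in\cX$ and $N=\tau(x)$.

By \eqref{eq:b} and \eqref{eq:X}, the first two conditions hold with a constant $H$ independent of $\kappa_1$ and $M_1$. Next, $\Sigma_n(x)\ge c\Delta_n/a_n(y)\ge c\kappa_1s$. We now fix $\kappa_1$ so that this exceeds $\kappa s$, where $\kappa$ is the constant of Lemma \ref{lem:follow} for this $H$. For $k>n$, \eqref{eq:schwarz} and $|x_n-e|\le Cb$ give $1/a_k(x)\le Cs/w_k(x)$. Hence
\[
\Sigma_N(x)^2\le\Sigma_n(x)^2+Cs^2\ell_N(x)\le C's^2 .
\]

So Lemma \ref{lem:follow} gives density at least $c'/(sa_N(x))$ at $x_N\in\frac12U$. On the corresponding event, $N$ is the first entry time of the random orbit into $\frac12U$, and the cylinder is determined by the orbit. Events belonging to different entry domains are therefore disjoint. Changing variables from $x_N$ to $x$ on each entry domain, the total probability is at least $c'|\cX|/s\ge c'$. Finally $|g_N'(x_N)|=1/a_N(x)\le B^{-K}$.
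\end{proof}

\begin{lemma}\label{lem:enter}
If $y\in I_0$ is not sensitive, then with probability at least $c'$ the segment $X_0,\dots,X_{\tau(y)}$ is $C'$-tame and ends in $U$.
\end{lemma}

\begin{proof}
Let $n=\tau(y)<\infty$. We have $\Delta_n<\kappa_1\min(w_n(y),|U|)$, and $\ell_n(y)\le C'$ by \eqref{eq:ell}. Consider the points $x$ of the entry domain of $y$ with $|x_n-y_n|\le\epsilon\Delta_n$. If $\epsilon$ is small in terms of $\kappa_1$, the Koebe principle shows that they satisfy \eqref{eq:hyp} with $N=n$ and $s=C\epsilon\Sigma_n(y)$. So the density of $X_n$ on tame orbits is at least $c'/\Delta_n$ on a subinterval of $U$ of length $\epsilon\Delta_n$.
\end{proof}

\begin{lemma}\label{lem:launch}
Let $M_1$ be large. If $X_0\in I\setminus I_0$, then $X_1$ is sensitive with probability at least $c'$.
\end{lemma}

\begin{proof}
Note that $\xi\le\sqrt{M_1}\,|T(U)|$.

Suppose first that $T\ne T_{\alpha,1}$. Then $X_0\in U$, and $X_1\in T(U)$ with probability at least $c'$. We show that every $y\in T(U)$ is sensitive. We may assume that $N=\tau(y)$ is finite; then $N+1\ge m$. The interval $\hat Z$ of $y$ omits the end $T(\partial U)$ of $T(U)$. So one component of $\hat Z\setminus\{y\}$ lies in $T(U)$. Comparing the hyperbolic metrics of $T^k(\hat Z)$ and $V$ gives
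\[
|(T^{N-k})'(y_k)|\ge\frac{\delta|U|}{2|T^{k+1}(U)|}\qquad(1\le k\le N).
\]
Since $|T^2(U)|\le C|T(U)|$, it follows that
\[
\Delta_N^2=\xi^2\sum_{k=1}^N|(T^{N-k})'(y_k)|^2\ge c\,\xi^2|U|^2B=cM_1|U|^2 .
\]
For $M_1$ large this implies \eqref{eq:sens} at time $N$.

Now let $T=T_{\alpha,1}$. The doubling of lengths near $\pm1$ gives $B\le C|T(U)|^{-2}$, so $\xi\ge c\sqrt{M_1}\,|T(U)|$. Let $I_1=\{y:|T(U)|\le1-|y|\le2|T(U)|\}$. For $y\in I_1$ we have $\Delta_1=\xi$ and $w_1(y)\le4\alpha|T(U)|$, so $y$ is sensitive if $M_1$ is large. Since $T(X_0)$ is within $2\alpha|T(U)|$ of $\pm1$, we have $X_1\in I_1$ with probability at least $c'$.
\end{proof}

\subsection{Positivity of the exponent}
Write $L=\ln(1/\xi)$ and $A=5(\alpha-1)$, and put
\[
\chi=\max(\ln|T'|,-AL),\qquad\tilde S_k=\sum_{i<k}\chi(X_i)\ge S_k,\qquad N_0=\lceil\xi^{-3}\rceil .
\]
Start from any $y\in I$, and apply in succession as many of Lemmas \ref{lem:enter}, \ref{lem:launch} and \ref{lem:success} as are needed. The orbit then consists of a possibly empty tame segment, at most one further step, and a tame segment as in Lemma \ref{lem:success}. The exceptional probability in Lemma \ref{lem:tame} tends to $0$, and $B\ge\xi^{-2}$. So there is $c_*>0$, independent of $K$, with the following property for all small holes. With probability at least $c_*$ there is $k\le N_0$ such that
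\[
\min_{i\le k}\tilde S_i\ge-(A+6)L,\qquad\tilde S_k\ge(2K-A-4)L .
\]

Fix $K\ge A+4$ with $c_*K\ge2A+7$. Let $\theta$ be the first time $k\ge1$ at which $\tilde S_k\ge KL$, or $\tilde S_k<-(A+6)L$, or $k=N_0$. Always $\tilde S_\theta\ge-(2A+6)L$. Hence, for every starting point,
\[
\mathbb E\,\tilde S_\theta\ge(c_*K-2A-6)L\ge1 .
\]
Restart the chain at time $\theta$ and repeat. Each block has length at most $N_0$ and conditional expected sum at least $1$. Since $\chi$ is bounded, optional stopping gives $\mathbb E\tilde S_n\ge n/N_0-O(1)$ as $n\to\infty$, uniformly in the starting point. Starting from $\mu_\xi$, we obtain $\int\chi\,d\mu_\xi\ge1/N_0$.

The functions $\chi$ and $\ln|T'|$ differ only where $|x|\le C\xi^5$, and their difference has Lebesgue integral at most $C\xi^5$. By \eqref{eq:bv},
\[
\lambda(\xi)\ge1/N_0-C\xi^4>0
\]
for all small holes of the sequence. Since $\xi\to0$ along this sequence, Theorem \ref{thm:main} is proved. \qed

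\section{Consequences for the model}\label{sec:model}

\begin{proof}[Proof of Theorem \ref{thm:family}]
Let $T=T_{\alpha,\beta}$. It has negative Schwarzian derivative away from $0$, and $T(\pm1)=T^2(0)$. By Singer's theorem, a nonrepelling periodic orbit must attract $0$, and it then attracts almost every point \cite{MS}. If there is no such orbit, the preimages of $0$ are dense. In both cases Lemma \ref{lem:soft} applies, with $p$ an accumulation point of the critical orbit. So the stationary measure is always unique, and $\lambda$ is continuous in $(\alpha,\beta,\xi)$. Hence Noise Induced Order is an open condition.

At a stochastic parameter all periodic orbits are repelling, so $T$ is S-unimodal. Its a.c.i.p.\ is unique by ergodicity of Lebesgue measure \cite[Chapter V]{MS}. Since
\[
\frac12\int_I\ln|T'|\,dx=\ln(2\alpha\beta)+1-\alpha,
\]
Theorem \ref{thm:main} gives the second assertion.

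A parameter is stochastic if the critical point lands on a repelling fixed point \cite[Chapter V]{MS}. For $\alpha\ge2.7$ take $\beta=1$; then $\ln(2\alpha)<\alpha-1$. For $7/3\le\alpha\le2.7$ we have $1.6\cdot0.6^\alpha>0.4$. So the equation $a(a-1)^\alpha=2-a$ has a solution $a\in(1,1.6)$. With $\beta=a/2$, the point $T^3(0)=a-1$ is fixed, and its multiplier has modulus $\alpha(2-a)/(a-1)>1$. Also $\ln(2\alpha\beta)<\ln(1.6\alpha)<\alpha-1$. Openness gives the last assertion.
\end{proof}

\section{A counterexample}\label{sec:counter}

The example has a fixed point that is repelling on its right and flat on its left. Flat points with integrable $\ln|T'|$ are compatible with an a.c.i.p., as Benedicks and Misiurewicz showed \cite{BM}. Here the noise pushes orbits that are waiting on the right over to the left, where the derivative is extremely small.

\subsection{Deterministic behavior}
Fix a mother noise kernel. We choose a large integer $L$, and then a large integer $k\ge10$. Let $\Delta=[1/10,1]$ and
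\[
T(x)=10^{-k/\sqrt{|x|}}\quad\text{on }[-1,0),\qquad T(x)=10x\quad\text{on }[0,1/10].
\]
On $\Delta$ let $T$ be continuous and piecewise affine, with $T(1/10)=1$ and with $L$ laps of equal length, each mapped onto $I$.

The first entry map $F$ to $\Delta$ has the domains
\[
W_n^+=[10^{-n-1},10^{-n}]\quad(n\ge0),\qquad W_n^-=[-1,0)\cap T^{-1}(W_n^+)\quad(n\ge k).
\]
It is affine on $W_n^+$. On $W_n^-$ its inverse is $u\mapsto-k^2(n-\log_{10}u)^{-2}$. So all branches of $F$ are onto $\Delta$, satisfy $|F'|\ge1$, and have $|F''|/|F'|^2$ bounded by an absolute constant.

The return map $F\circ T$ of $\Delta$ is therefore a full branch map with slopes at least $2L$ and bounded distortion. Its return time is integrable, since $|\bigcup_{n\ge t}W_n^-|=k^2/t^2$. By the folklore theorem on Markov maps \cite[Chapter V]{MS}, $T$ has a unique a.c.i.p., equivalent to Lebesgue measure. Its exponent is positive, because $\ln|T'|$ is bounded above and each return expands by at least $2L$. Every interval is eventually mapped onto $I$, so Lemma \ref{lem:soft} applies.

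We have $\ln|T'|\le\ln(3L)$ on $(0,1]$, and $\ln|T'(x)|\le-k|x|^{-1/2}$ on $[-1,0)$. Also $\ln|T'|\in L^p$ for $p<2$. This proves (1) and (2) of Theorem \ref{thm:counter} for $k$ large. It also gives
\begin{equation}\label{eq:upper}
\lambda(\xi)\le\ln(3L)-k\,r^{-1/2}\mu_\xi([-r,0])\qquad(0<r\le1).
\end{equation}

\subsection{Behavior under noise}

\begin{lemma}\label{lem:hit}
If $L$ is large in terms of $\rho$, there is $c_L>0$, independent of $k$, with the following property. For $\xi\le10^{-3}$, from any starting point, the random orbit visits $[-\xi,0]$ within $C\ln^2(1/\xi)$ steps with probability at least $c_L\xi^{1/4}/\ln^2(1/\xi)$.
\end{lemma}

\begin{proof}
Constants $c,C$ depend only on $\rho$. Start the chain with the uniform law on an interval $J$. Write $J\to J'$ if, at some time at most $C\ln(1/\xi)$, its law dominates $c$ times the uniform law on $J'$. Write $J\to\dagger$ if at such a time it lies in $[-\xi,0]$ with probability at least $c$. We use three kinds of move.

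(i) Suppose $T$ is monotone with bounded distortion on $J$. Let $J'\subset I$ be an interval of length at least $\xi/2$ that contains $T(J)$ and lies in its $\xi/2$-neighborhood. Then $J\to J'$, because $\rho_\xi\ge c/\xi$ on $[-\xi,\xi]$.

(ii) Suppose $J\subset W_n^+$ and $|J|\ge\xi/4$. Put $\zeta_i=\sum_{l\le i}10^{-l}\omega_l$, so that $|\zeta_n-\zeta_i|\le\xi/9$. If $X_0+\zeta_n$ lies in the middle ninth of $J$, then $X_i=10^i(X_0+\zeta_i)$ for all $i\le n$. Hence $J\to J'$, where $J'$ is the middle ninth of $F(J)$.

(iii) Suppose $J\subset W_n^-$. If $10^{-n}\le\xi/2$, then $J\to\dagger$. Otherwise (i) gives $J\to T(J)+[0,\xi/2]$, and half of this interval lies in $W_n^+$ or in $W_{n-1}^+$. By (ii), $J\to J'\subset\Delta$ with $|J'|\ge c|F(J)|$.

Now let $J$ be any interval with $|J|\ge\xi$. At least one of the following holds:
\begin{itemize}
\item a quarter of $J$ lies in one $W_n^+$;
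\item a twelfth of $J$ lies in one $W_n^-$;
\item a twelfth of $J$ is covered by whole domains $W_n^-$.
\end{itemize}
In the first two cases, $J\to\dagger$ or $J\to J'\subset\Delta$ with $|J'|\ge c|J|$. In the third, each of these domains leads to $\dagger$ or to an interval $J'\subset\Delta$ with $|J'|\ge c$, which contains a lap if $L$ is large. Whenever $J'$ contains no lap, half of it lies in one lap. Then (i) gives $J'\to J''$ with $|J''|\ge L|J'|\ge\sqrt L\,|J|$, and we repeat the argument with $J''$.

After one step from any point, the law dominates $c$ times the uniform law on an interval of length $\xi$. The argument above is repeated at most $1+2\ln(2/\xi)/\ln L$ times, and each round succeeds with probability at least $c$. If $L$ is large, the total probability is at least $c_L\xi^{1/4}$. At the end we have reached $\dagger$ or an interval of $\Delta$ containing a lap.

In the latter case, after one more step the conditional law dominates $c/L$ times the uniform law on $I$. The set $\{x<0:T(x)\le\xi/2\}$ has length at least $1/\ln^2(1/\xi)$. From this set the next point lies in $[-\xi,0]$ with probability at least $c$.
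\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
It remains to prove that $\lambda$ is negative and tends to $-\infty$. For $\xi\le10^{-3}$, Lemma \ref{lem:hit} and stationarity give $\mu_\xi([-\xi,0])\ge c_L\xi^{1/3}$. By \eqref{eq:upper},
\[
\lambda(\xi)\le\ln(3L)-c_Lk\,\xi^{-1/6}.
\]
By \eqref{eq:bv} there is $\xi_2$, depending only on $\rho$, such that $\mu_\xi([-1,0])\ge1/4$ for $\xi\ge\xi_2$. For $10^{-3}\le\xi\le\xi_2$ we have $\rho_\xi\ge c\rho_{10^{-3}}$. So Lemma \ref{lem:hit} at amplitude $10^{-3}$, which involves a bounded number of steps, gives $\mu_\xi([-1,0])\ge c_L$. Thus $\lambda(\xi)\le\ln(3L)-c_Lk$ for every $\xi>0$. Since $c_L$ does not depend on $k$, a large choice of $k$ completes the proof.
\end{proof}

\end{document}
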